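\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}

\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title[The smallest orbit of an $\mathbb R^n$-action]
{A short proof of the bound on the smallest orbit of an $\mathbb R^n$-action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a connected manifold, compact or not, of dimension $m$ and rank $k$.
Turiel proved that, unless $M$ is a cylinder, every smooth action of $\mathbb R^n$
on $M$ has an orbit of dimension $<(m+k)/2$. We give a short, self-contained proof.
It rests on the generic choice of a single vector, and deals with non-compact orbits
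by means of one explicit map of $M$ into itself.
\end{abstract}
\maketitle

{\em 2020 Mathematics Subject Classification:} Primary 37C85; Secondary 57R25.

\section{Introduction}\label{sec-1}

Throughout, manifolds are Hausdorff, second countable and without boundary. Maps,
actions and vector fields are of class $C^\infty$.

The topology of a manifold can force every $\RR^n$-action on it to have a small
orbit. On a closed surface with non-zero Euler characteristic there is always a fixed
point, as E.~Lima \cite{LI} proved in 1964. P.~Molino and F.-J.~Turiel \cite{MT}
bounded the dimension of the smallest orbit on closed manifolds of any dimension,
and in 2022 Turiel \cite{TU} removed the compactness hypothesis. The purpose of this
note is to give a simpler proof of his theorem.

The {\em rank} of a manifold, a notion due to Milnor, is the largest number of
commuting vector fields on it, complete or not, that are linearly independent at
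every point. A {\em cylinder} is a manifold diffeomorphic to some
$\TT^a\times\RR^b$, where $\TT=\RR/\ZZ$ and $a,b\geq0$.

\begin{theorem}[Turiel]\label{T11}
Let $M$ be a connected $m$-manifold of rank $k$ that is not a cylinder. Then every
action of $\RR^n$ on $M$ has an orbit of dimension $<(m+k)/2$.
\end{theorem}

(According to \cite{TU}, the compact case is the theorem of \cite{MT}, and the
non-strict inequality is due to D.~Simen.)

We keep the general plan of \cite{TU}, which contains the only proof of the full
statement known to us. If all orbits are large, one finds $k+1$ fundamental vector
fields that are dependent only along isolated orbits. After shrinking $M$, one removes
this dependence by adding a transverse bump to the last field. The local modification
in Lemma \ref{L31} is taken from there, and Lemma \ref{L21} plays the role of
\cite[Lemma 2.1]{TU}. The simplification comes from three changes.

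\begin{itemize}
\item We fix a maximal subspace acting locally freely, and choose only one further
vector generically. One application of Lemma \ref{L21} then replaces the stratified
transversality in Grassmannians, the partition of $M$ by orbit dimension, the four
exceptional sets of \cite[\S4.1]{TU}, and the separate proof of Simen's inequality.
\item Our model near an orbit is only a local diffeomorphism. Nearby orbits may thus
have different topological types, and the results on wandering points and types of
leaves quoted in \cite[Lemma 2.2 and Theorem 2.3]{TU} are not needed.
\item The single formula \eqref{E1} replaces the two successive excisions of
\cite[\S4.3]{TU} and the flows of \cite[\S3]{TU} that realize them. Compact and
non-compact orbits are treated together.
\end{itemize}

Three ideas used below are classical. Lemma \ref{L22} is the usual last step in the
construction of tubular neighborhoods. The continuation of periods in
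\S\ref{sec-43} comes from the theory of action-angle coordinates \cite{DU}. Pulling a
structure back by a compression of an open manifold is familiar from Gromov's
$h$-principle \cite{EM}.

Section \ref{sec-2} contains two standard lemmas, with proofs. Section \ref{sec-3}
shows how to remove the dependence of commuting vector fields along cylinders.
Theorem \ref{T11} is proved in Section \ref{sec-4}, and Section \ref{sec-5} gives two
illustrations. The proof uses only elementary differential topology, including the
theorems of Sard and Baire; see \cite{HI}.

\section{Preliminary results}\label{sec-2}

A set is {\em meagre} if it is a countable union of nowhere dense sets.

\begin{lemma}\label{L21}
Let $Z$ be a manifold of dimension $\leq n$, let $C\subset Z$ be closed, and let
$\pi\colon Z\to\RR^n$ be a map. For every $v$ outside a meagre subset of $\RR^n$, each
point of $C\cap\pi^{-1}(v)$ is an interior point of $C$ at which $d\pi$ is an
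isomorphism.
\end{lemma}

\begin{proof}
The set of points where $d\pi$ is not onto is a countable union of compact sets. Their
images are compact and have measure zero by Sard's theorem, so they are nowhere dense.
The rest of $Z$ is covered by countably many open sets on which $\pi$ is a
diffeomorphism onto an open subset of $\RR^n$. The frontier of $C$ is nowhere dense,
so its part in each of these sets has nowhere dense image.
\end{proof}

Submanifolds are embedded, and ``closed'' will mean closed as a subset.

\begin{lemma}\label{L22}
Let $S$ be a closed submanifold of a connected manifold $M$. Let $O$ be an open
neighborhood of $S\times\{0\}$ in $S\times\RR^q$, and let $\Psi\colon O\to M$ be a local
diffeomorphism with $\Psi(p,0)=p$. Then there is a function $\eps\colon S\to(0,\infty)$
such that
$$T_\eps=\{(p,x)\in S\times\RR^q: |x|\leq\eps(p)\}$$
is contained in $O$ and $\Psi$ embeds it as a closed subset of $M$. Every smaller
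positive function has the same property.
\end{lemma}

\begin{proof}
Fix a Riemannian metric on $M$. For each $p\in S$ choose a ball $B(p,3r_p)$ over which
$\Psi$ has a section $s_p$ sending every $p'\in S\cap B(p,3r_p)$ to $(p',0)$. If
$B(p,r_p)$ meets $B(p',r_{p'})$ and $r_{p'}\leq r_p$, then
$B(p',r_{p'})\subset B(p,3r_p)$. The sections $s_p$ and $s_{p'}$ agree at $p'$, hence on
the whole connected set $B(p',r_{p'})$. So the $s_p$ glue to a section $s$ over
$U=\bigcup_p B(p,r_p)$, and $s$ is a diffeomorphism onto an open neighborhood of
$S\times\{0\}$.

Choose a neighborhood $F\subset U$ of $S$ that is closed in $M$, and use a partition of
unity to find $\eps$ with $T_\eps\subset s(F)$. Then $\Psi$ embeds $T_\eps$, and
$\Psi(T_\eps)=F\cap s^{-1}(T_\eps)$ is closed.
\end{proof}

\section{Two results on commuting vector fields}\label{sec-3}

Let $P=\TT^a\times\RR^{d-a}$, and let $D\subset\RR^q$, $q\geq1$, be an open ball centered
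at $0$, with coordinates $x=(x_1,\dots,x_q)$. We regard a map $\xi\colon D\to\RR^d$ as
the vector field $(\xi(x),0)$ on $P\times D$. Any two such fields commute. Call
$\xi_1,\dots,\xi_{k+1}\colon D\to\RR^d$ a {\em model family} if
\begin{itemize}
\item $\xi_1(0),\dots,\xi_k(0)$ are linearly independent, and
\item $\xi_1(x),\dots,\xi_{k+1}(x)$ are linearly independent for every $x\neq0$.
\end{itemize}

\begin{lemma}\label{L31}
Given a model family and $\delta>0$, there are commuting, everywhere independent vector
fields $Y_1,\dots,Y_{k+1}$ on $P\times D$ such that $Y_i=\xi_i$ wherever $|x|\geq\delta$.
\end{lemma}

\begin{proof}
Let $A(x)$ be the $d\times d$ matrix whose columns are $\xi_1(x),\dots,\xi_k(x)$, followed
by constant vectors chosen to make $A(0)$ invertible. Decreasing $\delta$, we may assume
that $A(x)$ is defined and invertible for $|x|\leq\delta$. Take
$\chi\colon\RR^q\to[0,1]$ equal to $0$ for $|x|\leq\delta/4$ and to $1$ for
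$|x|\geq\delta/2$. Set
$$\eta_i(x)=A(\chi(x)x)\,A(x)^{-1}\xi_i(x)\quad\text{for }|x|<\delta,$$
and $\eta_i=\xi_i$ elsewhere. The $\eta_i$ form a model family, and for $i\leq k$ the map
$\eta_i(x)=\xi_i(\chi(x)x)$ is constant on $|x|\leq\delta/4$.

Take a function $\varphi(x)$ supported in $|x|<\delta/4$ with $\varphi(0)=1$, and put
$$Y_i=\eta_i\quad(i\leq k),\qquad Y_{k+1}=\eta_{k+1}+\varphi\,\partial/\partial x_1 .$$
These fields commute, because $\varphi\,\partial\eta_i/\partial x_1=0$ for $i\leq k$. Where
$x\neq0$, their components along $P$ are independent. Where $x=0$, the first $k$ are
independent and tangent to $P$, while the last is not tangent to $P$.
\end{proof}

\begin{proposition}\label{P32}
Let $X_1,\dots,X_{k+1}$ be commuting vector fields on a connected manifold $M$,
independent outside a closed submanifold $S$ of dimension $d$ and codimension $q\geq1$.
Suppose that each component $P$ of $S$ can be identified with a cylinder
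$\TT^a\times\RR^{d-a}$, and admits a local diffeomorphism
$$\Psi_P\colon P\times D_P\to M,\qquad\Psi_P(p,0)=p,$$
such that the fields $\Psi_P^*X_i$ form a model family. Then $M$ has rank $\geq k+1$.
\end{proposition}

\begin{proof}
Write the points of each component as $(\theta,y)\in\TT^a\times\RR^{d-a}$. The $\Psi_P$
together define a map $\Psi$ as in Lemma \ref{L22}; let $\eps$ be the function given by
that lemma. Decreasing $\eps$, we may assume that it has a constant value $\eps_P$ on the
compact subset $\{|y|\leq1\}$ of each $P$. Use
$$(\theta,y,u)\longmapsto\Psi\bigl(\theta,y,\eps(\theta,y)u\bigr),\qquad |u|<1,$$
as coordinates on an open neighborhood $N$ of $S$. Then $S=\{u=0\}$, and for $t<1$ the set
$N_t=\{|u|\leq t\}$ is closed in $M$.

Take $\lambda\colon\RR^q\to[0,1]$ equal to $1$ for $|u|\leq1/2$ and to $0$ for
$|u|\geq3/4$. Define $f\colon M\to M$ to be the identity outside $N$ and, on $N$,
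\begin{equation}\label{E1}
f(\theta,y,u)=\Bigl(\theta,\ \frac{y}{\sqrt{1+\lambda(u)|y|^2}},\ u\Bigr).
\end{equation}
This map is smooth, since it is the identity outside $N_{3/4}$. It is a local
diffeomorphism, since for $t\geq0$ the map $y\mapsto y/\sqrt{1+t|y|^2}$ has the smooth
inverse $z\mapsto z/\sqrt{1-t|z|^2}$ on its open image. Moreover $f^{-1}(S)=S$. Hence
the fields $f^*X_i$ commute and are independent outside $S$.

Let $U_P$ be the part of $\{|u|<1/2\}$ lying over $P$. As $f$ sends $U_P$ into the region
$|y|<1$, where $\eps=\eps_P$, we have $f=\Psi_P\circ G_P$ on $U_P$, with
$$G_P\colon U_P\to P\times D_P,\qquad
G_P(\theta,y,u)=\Bigl(\theta,\ \frac{y}{\sqrt{1+|y|^2}},\ \eps_Pu\Bigr).$$
This too is a local diffeomorphism. Apply Lemma \ref{L31} to the family $\Psi_P^*X_i$,
with $\delta=\eps_P/4$, to obtain fields $Y_i^P$. Then $G_P^*Y_i^P=f^*X_i$ on
$U_P\setminus N_{1/4}$.

The open sets $M\setminus N_{1/4}$ and $U_P$ cover $M$, and the $U_P$ are pairwise
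disjoint. So the fields $f^*X_i$ on $M\setminus N_{1/4}$ and $G_P^*Y_i^P$ on the $U_P$ glue
to $k+1$ commuting, everywhere independent vector fields on $M$.
\end{proof}

\section{Proof of Theorem \ref{T11}}\label{sec-4}

Write $V=\RR^n$. Denote the action by $v\cdot p$, the fundamental vector field of
$v\in V$ by $X_v$, and put $I(p)=\{v\in V:X_v(p)=0\}$. Since $V$ is abelian, the action
preserves every $X_v$, so $I(p)$ is constant along orbits.

Let $d$ be the least dimension of an orbit, and set $q=m-d$. If $q=0$, all orbits are
open. Then $M$ is a single orbit, hence a quotient of $V$ by a closed subgroup, hence a
cylinder. So $q\geq1$. {\em We assume that $2d\geq m+k$, that is, $d-k\geq q$, and derive
a contradiction from Proposition \ref{P32}.}

Choose a subspace $E\subset V$ that is maximal among those meeting every $I(p)$ only in
$0$, and let $v_1,\dots,v_e$ be a basis of $E$. The fields $X_{v_1},\dots,X_{v_e}$ are
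everywhere independent, so $e\leq k$ and
\begin{equation}\label{E2}
d-e\geq d-k\geq q .
\end{equation}
For $v\in V$ let
$$S(v)=\{p\in M: v\in E+I(p)\}$$
be the set where $X_{v_1},\dots,X_{v_e},X_v$ are dependent. It is closed and invariant,
and it is non-empty by the maximality of $E$.

\subsection{Slices}\label{sec-41}

A {\em slice} consists of a $d$-dimensional subspace $W$ with $E\subset W\subset V$, an open
ball $D\subset\RR^q$ centered at $0$, and a map $\sigma\colon D\to M$, such that
$$\Theta\colon W\times D\to M,\qquad\Theta(w,x)=w\cdot\sigma(x),$$
is a local diffeomorphism. Its {\em center} is $\sigma(0)$.

Every point $p$ is the center of a slice. Indeed, $\dim V/I(p)\geq d$, so $E$ can be
enlarged to a $d$-dimensional $W$ with $W\cap I(p)=0$. Let $\sigma$ be a small disc through
$p$ transverse to the $W$-orbit of $p$. Then $d\Theta$ is invertible along $\{0\}\times D$,
and hence everywhere by equivariance.

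In a slice, $\Theta^*X_v$ is invariant under the translations of $W$. Therefore
$$\Theta^*X_v=\bigl(b_x(v),c_x(v)\bigr),$$
where $b_x\colon V\to W$ and $c_x\colon V\to\RR^q$ are linear maps depending smoothly on
$x$. For $w\in W$ we have $b_x(w)=w$ and $c_x(w)=0$. In particular $b_x$ is a projection
onto $W$, and $V=W\oplus\ker b_x$. Moreover
\begin{equation}\label{E3}
\Theta(w,x)\in S(v)\iff b_x(v)\in E\ \text{ and }\ c_x(v)=0 .
\end{equation}

\subsection{Choice of a generic vector}\label{sec-42}

\begin{proposition}\label{P41}
We have $e=k$. Furthermore, there is $v_0\in V$ such that every point of $S(v_0)$ is the
center of a slice with the following properties:
\begin{enumerate}[label={\rm(\alph*)}]
\item $c_x=0$ for all $x\in D$;
\item $b_x(v_0)\in E$ if and only if $x=0$;
\item $\Theta(w,x)=\Theta(w',x')$ implies $x=x'$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a slice, put
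$$Z=\{(x,v)\in D\times V:b_x(v)\in E\},\qquad C=\{(x,v)\in Z:c_x(v)=0\},$$
and let $\pi\colon Z\to V$ be the projection. The set $Z$ is a vector bundle over $D$ with
fibres $Z_x=E\oplus\ker b_x$, and $C$ is closed in $Z$. By \eqref{E2},
$$\dim Z=q+n-(d-e)\leq n .$$
Cover $M$ by the images of the maps $\Theta$ of countably many slices. By Baire's theorem,
some $v_0\in V$ satisfies the conclusion of Lemma \ref{L21} for all of them.

Let $p\in S(v_0)$, and write $p=\Theta(w_0,x_0)$ in one of these slices. Replacing
$\sigma(x)$ by $w_0\cdot\sigma(x_0+x)$ only translates the variable $x$ in $b_x$ and $c_x$.
So we may assume that $p=\sigma(0)$, and we shrink $D$ as needed. By \eqref{E3},
$(0,v_0)\in C$. Thus $(0,v_0)$ is interior to $C$, and $d\pi$ is an isomorphism there. Since
$S(v_0)\neq\emptyset$, this shows that $\dim Z=n$. So \eqref{E2} is an equality, and $e=k$.

(a) For $x$ near $0$, the set $C$ contains a non-empty open subset of the fibre $Z_x$. By
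linearity, $c_x$ vanishes on $Z_x\supset\ker b_x$. It also vanishes on $W$, so $c_x=0$.

(b) Define $\beta\colon D\to W/E$ by $\beta(x)=b_x(v_0)\bmod E$, so that $\beta(0)=0$. If
$d\beta_0(\dot x)=0$, then $(\dot x,0)$ is tangent to $Z$ at $(0,v_0)$ and is killed by
$d\pi$, so $\dot x=0$. Hence $\beta$ is injective once $D$ is small, which gives (b).

(c) By (a), $b_x$ is the projection onto $W$ with kernel $I(\Theta(w,x))$. So the point
$\Theta(w,x)$ determines $b_x$, hence $\beta(x)$, hence $x$.
\end{proof}

\subsection{End of the proof}\label{sec-43}

Put $S=S(v_0)$, $X_i=X_{v_i}$ for $1\leq i\leq k$, and $X_{k+1}=X_{v_0}$. These $k+1$ fields
commute and are independent outside the closed set $S$. We check the remaining hypotheses
of Proposition \ref{P32}.

Let $p\in S$, and take a slice centered at $p$ as in Proposition \ref{P41}. By (a), (b) and
\eqref{E3}, $\Theta^{-1}(S)=W\times\{0\}$. So $S$ is a submanifold of dimension $d$, and
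$P=W\cdot p$ is open in $S$. By (a), $V=W\oplus I(p)$, so $P$ is the full orbit of $p$. The
orbits in $S$ are thus open in $S$ and connected, so they are its components.

The stabilizer $\Gamma$ of $p$ in $W$ is discrete. Choose a basis $w_1,\dots,w_d$ of $W$
such that $w_1,\dots,w_a$ generate $\Gamma$. The map $w\mapsto w\cdot p$ then identifies $P$
with $W/\Gamma=\TT^a\times\RR^{d-a}$.

For $i\leq a$ we have $\Theta(w_i,0)=\sigma(0)$. Inverting $\Theta$ near $(w_i,0)$, we can
write $\sigma(x)=\Theta(\gamma_i(x),x')$ for small $x$, with $\gamma_i$ smooth and
$\gamma_i(0)=w_i$. By (c), $x'=x$. In other words, $\gamma_i(x)$ fixes $\sigma(x)$. Let
$L_x\colon W\to W$ be the linear map sending $w_i$ to $\gamma_i(x)$ for $i\leq a$ and fixing
the other $w_i$. Since $L_0$ is the identity, we can shrink $D$ so that every $L_x$ is
invertible. As $L_x\Gamma$ fixes $\sigma(x)$, the formula
$$\Psi_P(w+\Gamma,x)=\Theta(L_xw,x)$$
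defines a local diffeomorphism $P\times D\to M$, which is the inclusion on $P\times\{0\}$.
By (a), $\Psi_P^*X_v=(L_x^{-1}b_x(v),0)$ for every $v\in V$. The pull-backs of
$X_1,\dots,X_{k+1}$ are therefore
$$L_x^{-1}v_1,\quad\dots,\quad L_x^{-1}v_k,\quad L_x^{-1}b_x(v_0),$$
and by (b) they form a model family.

Proposition \ref{P32} now shows that $M$ has rank at least $k+1$. This contradiction proves
Theorem \ref{T11}.\qed

\section{Examples}\label{sec-5}

Neither example is used in the proof. The first, adapted from \cite[Remark 4.9]{TU}, shows
why Lemma \ref{L31} cannot be applied directly in $M$.

\begin{example}
On $M=\RR^2\setminus\{0\}$, with coordinates $(x,y)$, let $\Phi_t$ be the flow of the
complete field
$$Y=\frac{x^2+y^2}{1+x^2+y^2}\,\frac{\partial}{\partial y}.$$
The field $X_1=xY$ vanishes on the two halves of the $y$-axis. It satisfies the hypotheses
of Proposition \ref{P32} with $k=0$ and $\Psi_\pm(t,x)=\Phi_t(x,\pm1)$. For every
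$\delta>0$, the images of $\{|x|\leq\delta\}$ under $\Psi_+$ and $\Psi_-$ overlap, and neither
is closed. The map \eqref{E1} avoids this difficulty, because it uses only a relatively
compact part of each model.
\end{example}

\begin{example}
We recall the application in \cite[Proposition 5.7]{TU}. Suppose that the real Pontrjagin
ring of a connected $m$-manifold $M$ of rank $k$ is non-zero in some degree $4\ell\geq4$.
Then $M$ is not a cylinder. Any $k$ commuting independent fields define a foliation whose
normal bundle has the same Pontrjagin classes as $TM$. By Bott's theorem \cite{BO}, the real
Pontrjagin ring of the normal bundle of a foliation vanishes above twice the codimension.
Hence $k\leq m-2\ell$, and every action of $\RR^n$ on $M$ has an orbit of dimension at most
$m-\ell-1$.
\end{example}

\end{document}
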